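\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\mdiv}{div}

\begin{document}
\title{A short proof of a weak type inequality for Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the weak type inequality of Brevig,
Ortega-Cerd\`a, Seip, and Zhao for $H^2$, with the sharp constant found by
Kulikov. The argument is one application of the divergence theorem and one
Fourier expansion along a level curve. It needs neither the maximal theorem
nor the hyperbolic isoperimetric inequality. The contractive coefficient
estimate for $H^p$ with $0<p\le 2$ follows.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the size of the set on which a function in the Hardy space
$H^2$ of the unit disc $\mathbb{D}$ comes close to its largest possible growth.
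Recall that for $0<p<\infty$, the space $H^p$ consists of the analytic
functions on $\mathbb{D}$ for which
\[\|f\|_{H^p}^p:=\sup_{0<r<1}\int_0^{2\pi}|f(re^{i\theta})|^p\,\frac{d\theta}{2\pi}\]
is finite. If $\|f\|_{H^2}=1$, then $|f(z)|^2(1-|z|^2)\le1$ by the
Cauchy--Schwarz inequality. We measure the sets
\[E_f(\lambda):=\left\{z\in\mathbb{D}\,:\,|f(z)|^2(1-|z|^2)>\lambda\right\}\]
by the M\"obius invariant area
\[d\mu(z):=\frac{1}{(1-|z|^2)^2}\,\frac{dxdy}{\pi}.\]
The model case is the normalized reproducing kernel
$k_a(z):=\sqrt{1-|a|^2}/(1-\bar az)$ with $a$ in $\mathbb{D}$. The set
$E_{k_a}(\lambda)$ is a M\"obius image of the disc $|z|^2<1-\lambda$, whence
\begin{equation}\label{eq:kernel}
	\mu(E_{k_a}(\lambda))=\frac1\lambda-1,\qquad 0<\lambda<1.
\end{equation}
Our purpose is to give a short proof that no function does better.

\begin{thm}\label{thm:main}
	If $\|f\|_{H^2}=1$ and $0<\lambda<1$, then
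	\begin{equation}\label{eq:main}
		\mu(E_f(\lambda))\le C\left(\frac1\lambda-1\right)
	\end{equation}
	holds with $C=1$.
\end{thm}

Brevig, Ortega-Cerd\`a, Seip, and Zhao \cite[Thm.~6]{BOSZ} proved
\eqref{eq:main} with an unspecified absolute constant $C$. They used the
Hardy--Littlewood maximal theorem for small $\lambda$, and embeddings of $H^2$
into Bergman spaces for $\lambda$ near $1$. They conjectured that $C=1$, and
observed that this would extend the coefficient inequalities of Carleman
\cite{Carleman} and Burbea \cite{Burbea} to all $0<p\le2$.

The conjecture was proved by Kulikov \cite{Kulikov}, who adapted a method of
Nicola and Tilli \cite{NT}; see also \cite{KNOT}. In that proof, one first
shows that $\lambda\mapsto\mu(E_f(\lambda))$ is locally absolutely continuous.
Its derivative is then estimated by the coarea formula, the Cauchy--Schwarz
inequality, Green's formula, and the isoperimetric inequality of the hyperbolic
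plane. Finally, the resulting differential inequality is tied to $\|f\|_{H^2}$
by writing this norm as a limit of Bergman norms.

We keep from \cite{Kulikov,NT} the idea of integrating by parts over
$E_f(\lambda)$ and slicing along level curves, but we slice the measure
\[d\nu(z):=\left(|f(z)|^2+(1-|z|^2)|f'(z)|^2\right)\frac{dxdy}{\pi}\]
instead of $\mu$. We will see that if $E_f(\lambda)$ is nonempty, then
\begin{equation}\label{eq:plan}
	\nu(\mathbb{D})=\|f\|_{H^2}^2,\qquad
	\nu(E_f(\lambda))=\lambda\,\mu(E_f(\lambda)),\qquad
	\nu(\mathbb{D}\setminus E_f(\lambda))\ge\lambda,
\end{equation}
and Theorem~\ref{thm:main} follows by addition. No regularity of the
distribution function is required, and there is no limit of norms to take. The
work done in \cite{Kulikov} by the isoperimetric theorem is done here by the
inequality $n\le n^2$ for integers $n$. Beyond Parseval's identity and the
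divergence theorem, the proof relies only on Sard's theorem and the coarea
formula for a smooth function.

Three sections follow. In Section~\ref{sec:identity} we establish the two
identities in \eqref{eq:plan}, and show that they already give the theorem as
it is stated in \cite{BOSZ}. The inequality in \eqref{eq:plan}, and with it the
sharp constant, is obtained in Section~\ref{sec:sharp}. The last section
contains the coefficient estimate and two remarks.

\section{An identity for the superlevel sets}\label{sec:identity}
Fix $f(z)=\sum_{n\ge0}a_nz^n$ with $\|f\|_{H^2}=1$, and set
\[u(z):=(1-|z|^2)|f(z)|^2,\qquad w(z):=|f(z)|^2+(1-|z|^2)|f'(z)|^2,\]
so that $d\nu=w\,dxdy/\pi$. Integration in polar coordinates gives the
following familiar variant of the Littlewood--Paley formula:
\begin{equation}\label{eq:mass}
	\nu(\mathbb{D})=\sum_{n=0}^\infty|a_n|^2\left(\frac1{n+1}+\frac n{n+1}\right)=1.
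\end{equation}

For every polynomial $P$ we have
$\sqrt{u(z)}\le\|f-P\|_{H^2}+|P(z)|\sqrt{1-|z|^2}$, so $u(z)\to0$ as
$|z|\to1$. Hence $\{u\ge t\}$ is a compact subset of $\mathbb{D}$ for every
$t>0$, and it contains no zero of $f$. We call $t$ in $(0,\max u)$
\emph{regular} if $\nabla u\ne0$ on $\{u=t\}$. In that case $\{u=t\}$ is a
nonempty finite union of smooth closed curves, which form the boundary of
$E_f(t)$. By Sard's theorem, almost every $t$ in $(0,\max u)$ is regular.

\begin{lem}\label{lem:inside}
	If $0<\lambda<\max u$, then $\nu(E_f(\lambda))=\lambda\,\mu(E_f(\lambda))$.
\end{lem}
\begin{proof}
	Away from the zeros of $f$, write $u=e^{\varphi-\psi}$ with
	$\varphi:=\log|f|^2$ and $\psi:=-\log(1-|z|^2)$. Since $\Delta\varphi=0$
	and $\Delta\psi=4(1-|z|^2)^{-2}$, we have
	\begin{align*}
		\frac14\mdiv\big((u-\lambda)\nabla(\varphi+\psi)\big)
		&=\frac u4\left(|\nabla\varphi|^2-|\nabla\psi|^2\right)
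		+\frac{u-\lambda}{(1-|z|^2)^2}\\
		&=u\left|\frac{f'}{f}\right|^2-\frac{u|z|^2}{(1-|z|^2)^2}
		+\frac{u-\lambda}{(1-|z|^2)^2}\\
		&=w-\frac{\lambda}{(1-|z|^2)^2}.
	\end{align*}
	The vector field vanishes on the boundary of $E_f(\lambda)$, so for regular
	$\lambda$ the lemma follows from the divergence theorem. For any other
	$\lambda$, take regular values $\lambda_j$ decreasing to $\lambda$ and note
	that $E_f(\lambda_j)$ increases to $E_f(\lambda)$.
\end{proof}

Lemma~\ref{lem:inside} and \eqref{eq:mass} show that
$\mu(E_f(\lambda))\le1/\lambda$. This is enough to recover
\cite[Thm.~6]{BOSZ} in a few lines. The reader who wants only the sharp
constant may go directly to Section~\ref{sec:sharp}.

\begin{cor}\label{cor:rough}
	The inequality \eqref{eq:main} holds with $C=25/4$.
\end{cor}
\begin{proof}
	If $\lambda\le5/6$, then $1/\lambda\le6(1/\lambda-1)$. Suppose that
	$\lambda>5/6$ and that $a$ and $z$ are in $E_f(\lambda)$. The largest
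	eigenvalue of the Gram matrix of $k_a$ and $k_z$ is
	$1+|\langle k_a,k_z\rangle|$, and $u(z)=|\langle f,k_z\rangle|^2$, so
	\[2\lambda<|\langle f,k_a\rangle|^2+|\langle f,k_z\rangle|^2
	\le1+|\langle k_a,k_z\rangle|.\]
	Thus $E_f(\lambda)\subset E_{k_a}\big((2\lambda-1)^2\big)$, and
	\eqref{eq:kernel} gives
	\[\mu(E_f(\lambda))\le\frac1{(2\lambda-1)^2}-1
	=\left(\frac{2\lambda}{2\lambda-1}\right)^2\left(\frac1\lambda-1\right)
	\le\frac{25}4\left(\frac1\lambda-1\right).\qedhere\]
\end{proof}

\section{The sharp constant}\label{sec:sharp}
To reach $C=1$, we must account for the mass of $\nu$ outside $E_f(\lambda)$.
We will express the contribution of each level curve as the period of a motion
along it, and bound the period by a Fourier expansion. The use of Fourier
series is borrowed from Hurwitz's solution \cite{Hurwitz} of the planar
isoperimetric problem. The same device has been applied to boundary curves of
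minimal surfaces (see \cite{Osserman}) and to Yorke's lower bound for the
period of a closed orbit (see \cite{Perov,Yorke}). What makes it available here
is that the analytic map $z\mapsto(z,\sqrt t/f(z))$ sends $\{u=t\}$ into the
Euclidean unit sphere of $\mathbb{C}^2$.

\begin{lem}\label{lem:curve}
	If $t$ is regular and $\Gamma$ is a component of $\{u=t\}$, then
	\[\int_\Gamma\frac{w}{|\nabla u|}\,ds\ge\pi,\]
	where $ds$ is Euclidean arclength.
\end{lem}
\begin{proof}
	Set $G(z):=(z,\sqrt t/f(z))$, and let
	$\langle\xi,\eta\rangle:=\xi_1\bar\eta_1+\xi_2\bar\eta_2$ on
	$\mathbb{C}^2$. We identify $\nabla u$ with the complex number
	\[u_x+iu_y=2\left((1-|z|^2)f\overline{f'}-z|f|^2\right).\]
	Since $G'=(1,-\sqrt t\,f'/f^2)$ and $t=(1-|z|^2)|f|^2$ on $\Gamma$, we have
	\[|G'|^2=\frac{w}{|f|^2}\qquad\text{and}\qquad
	\langle G,G'\rangle=-\frac{\nabla u}{2|f|^2}\qquad\text{on }\Gamma.\]
	Let the point $z(\tau)$ travel along $\Gamma$ with velocity
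	\[\dot z=-\frac{i\nabla u}{2w}=i\,\frac{\langle G,G'\rangle}{|G'|^2}.\]
	This vector is tangent to $\Gamma$ and never zero, so the motion is smooth
	and periodic, with period
	\[T=\int_\Gamma\frac{ds}{|\dot z|}=2\int_\Gamma\frac w{|\nabla u|}\,ds.\]
	The curve $\gamma(\tau):=G(z(\tau))$ has velocity $\dot\gamma=\dot z\,G'$,
	and therefore
	\begin{equation}\label{eq:projection}
		|\dot\gamma|^2=\frac{|\langle G,G'\rangle|^2}{|G'|^2}
		=\langle\dot\gamma,i\gamma\rangle.
	\end{equation}
	Write $\gamma(\tau)=\sum_{n\in\mathbb{Z}}\gamma_ne^{2\pi in\tau/T}$ with
	$\gamma_n$ in $\mathbb{C}^2$, and average \eqref{eq:projection} over one
	period. By Parseval's identity,
	\begin{equation}\label{eq:fourier}
		\frac{2\pi}T\sum_{n\in\mathbb{Z}}n^2|\gamma_n|^2
		=\sum_{n\in\mathbb{Z}}n|\gamma_n|^2
		\le\sum_{n\in\mathbb{Z}}n^2|\gamma_n|^2.
	\end{equation}
	Since $\gamma$ is not constant, we conclude that $T\ge2\pi$.
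\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We may assume that $\lambda<\max u$, since otherwise $E_f(\lambda)$ is
	empty. Almost every $t$ in $(0,\lambda)$ is regular, so the coarea formula
	on the open set $\Omega:=\{0<u<\lambda,\ \nabla u\ne0\}$ and
	Lemma~\ref{lem:curve} give
	\begin{equation}\label{eq:outside}
		\nu(\mathbb{D}\setminus E_f(\lambda))\ge\nu(\Omega)
		=\frac1\pi\int_0^\lambda\int_{\{u=t\}}\frac w{|\nabla u|}\,ds\,dt
		\ge\lambda.
	\end{equation}
	Combining this with \eqref{eq:mass} and Lemma~\ref{lem:inside}, we obtain
	\[1=\nu(E_f(\lambda))+\nu(\mathbb{D}\setminus E_f(\lambda))
	\ge\lambda\,\mu(E_f(\lambda))+\lambda.\qedhere\]
\end{proof}

\section{Coefficient estimates and further remarks}\label{sec:coeff}
Set $c_\alpha(n):=\binom{n+\alpha-1}{n}$. The next inequality was obtained in
\cite[Thm.~5]{BOSZ} for $0<p<1$, with an additional factor $1.030279\ldots$ on
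the right, and in the form below by Kulikov \cite{Kulikov}. Its deduction from
Theorem~\ref{thm:main} is the one proposed in \cite{BOSZ}, and we include it
for completeness.

\begin{cor}\label{cor:coeff}
	If $0<p\le2$ and $g(z)=\sum_{n\ge0}b_nz^n$ is in $H^p$, then
	\[\left(\sum_{n=0}^\infty\frac{|b_n|^2}{c_{2/p}(n)}\right)^{\frac12}
	\le\|g\|_{H^p}.\]
\end{cor}
\begin{proof}
	The case $p=2$ is Parseval's identity, so let $\alpha:=2/p>1$ and
	$\|g\|_{H^p}=1$. By the factorization theorem of F.~Riesz
	\cite[Thm.~2.5]{Duren}, there is a zero-free $h$ in $H^p$ with
	$\|h\|_{H^p}=1$ and $|g|\le|h|$ in $\mathbb{D}$. Then $f:=h^{p/2}$ has norm
	$1$ in $H^2$, and $|g|^2(1-|z|^2)^\alpha\le u^\alpha\le1$. The beta integral
	$(\alpha-1)\int_0^1x^n(1-x)^{\alpha-2}\,dx=1/c_\alpha(n)$ and
	Theorem~\ref{thm:main} now yield
	\begin{align*}
		\sum_{n=0}^\infty\frac{|b_n|^2}{c_\alpha(n)}
		&=(\alpha-1)\int_{\mathbb{D}}|g|^2(1-|z|^2)^\alpha\,d\mu
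		\le(\alpha-1)\int_{\mathbb{D}}u^\alpha\,d\mu\\
		&=\alpha(\alpha-1)\int_0^1\lambda^{\alpha-1}\mu(E_f(\lambda))\,d\lambda\\
		&\le\alpha(\alpha-1)\int_0^1
		\left(\lambda^{\alpha-2}-\lambda^{\alpha-1}\right)d\lambda=1.\qedhere
	\end{align*}
\end{proof}

The extremal functions can be read off from the proof of
Theorem~\ref{thm:main}. Suppose that $\mu(E_f(\lambda))=1/\lambda-1$ for a
single $\lambda$ in $(0,1)$. Then equality holds throughout
\eqref{eq:outside}, and hence in \eqref{eq:fourier} for some curve $\Gamma$.
This forces $\gamma(\tau)=\gamma_0+\gamma_1e^{i\tau}$, so $1/f$ is an affine
function of $z$ on $\Gamma$. By the identity theorem, $(A+Bz)f(z)\equiv1$ for
some constants $A$ and $B$. Since $\|f\|_{H^2}=1$, we must have $|B|<|A|$, and
$f$ is a unimodular multiple of some $k_a$.

Finally, if we integrate in \eqref{eq:outside} between two positive levels and
use Lemma~\ref{lem:inside} at both, we find that
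$\lambda\mapsto\lambda(1+\mu(E_f(\lambda)))$ is nonincreasing on $(0,\max u)$.
This is the case of Kulikov's monotonicity theorem \cite[Thm.~2.1]{Kulikov}
that concerns $H^2$. His theorem is more general, in that it treats
$|f|^a(1-|z|^2)^b$ for arbitrary positive exponents, and we make no claim about
that generality here.

\end{document}
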